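\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
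\newcommand{\Mat}{\mathrm{M}}

\begin{document}

\title[Alexander polynomials of closed three-manifolds]{On Alexander polynomials of closed three-manifolds\\ and hermitian determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the realisation problem for the Alexander polynomials of closed oriented three-manifolds with any first Betti number $b\ge 2$, up to factors that do not vanish at the trivial character. In this sense a non-zero symmetric Laurent polynomial is realisable if and only if it is the discriminant of a hermitian $b\times b$ matrix that vanishes at the trivial character and annihilates the vector of coordinates. For $b\ge 4$ we deduce restrictions that apply whatever the order of vanishing: the hypersurface defined by an Alexander polynomial is not factorial at the trivial character, and both this hypersurface and its projectivised tangent cone have singular loci of dimension at least $b-4$. These bounds are sharp. We also show that, for $b\ge 4$, no congruence modulo a power of the augmentation ideal can guarantee realisability.
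\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Seifert \cite{seifert} characterised the Alexander polynomials of knots by their symmetry and their value at $1$. For links the analogous conditions of Torres are not sufficient. Hillman \cite{hillman} deduced this from Bailey's description \cite{bailey} of the polynomials of two-component links as determinants.

This article concerns the corresponding problem for closed manifolds (see Turaev \cite{turaev} and Alcaraz \cite{alcaraz}). Let $H$ be a free abelian group with basis $t_1,\dots,t_b$ and set $\La:=\ZZ[H]$. Let $M$ be a closed connected oriented three-manifold with an identification $H_1(M;\ZZ)/{\rm torsion}=H$. Its Alexander polynomial $\Delta_M\in\La$ is the order of the first homology of the covering of $M$ with group $H$. It is defined up to multiplication by $\pm H$, and has a representative that is symmetric, that is, fixed by the involution $t_i\mapsto t_i^{-1}$ (see \cite{turaev}). The problem is to characterise algebraically the polynomials that arise in this way, which we call \emph{realisable}.

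Adapting a construction of Levine \cite{levine}, Alcaraz showed that the product of a realisable polynomial and a symmetric polynomial $f$ with $f(1)\neq 0$ is realisable. This settles the case $b=1$, and shows that for $b\le 3$ every such $f$ is realisable. It gives no information about the factors of $\Delta_M$ that vanish at the trivial character $1$.

Such factors are always present if $b\ge 4$. Indeed, Turaev \cite{turaev} proved that $\Delta_M$ vanishes at $1$ to order at least $b-3$. He also computed the first term of its Taylor series that can be non-zero, in terms of the cup product or the first non-vanishing Massey product (see also Suciu \cite{suciu}). These formulas involve determinants that may be zero, and so they do not exclude any polynomial that vanishes to sufficiently high order.

\subsubsection{The realisation theorem}
Our main result determines the possibilities for the product of the factors of $\Delta_M$ that vanish at $1$. We assume from now on that $b\ge 2$, and say that a non-zero symmetric element $\Delta$ of $\La$ is \emph{stably realisable} if $f\Delta$ is realisable for some $f\in\La$ with $f(1)\neq 0$.

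Let $R$ be the local ring obtained from $\La$ by inverting all such $f$, and $\fm$ its maximal ideal. In terms of the coordinates
\[ x_i:=\frac{t_i-1}{t_i+1}\]
the ring $R$ is the localisation of $\QQ[x_1,\dots,x_b]$ at the origin, and the involution $f\mapsto\bar f$ sends $x_i$ to $-x_i$. We write $x$ for the column vector with entries $x_i$.

\begin{definition}\label{def adm}
A matrix $A$ in $\Mat_b(R)$ is \emph{admissible} if
\[ A(-x)^{T}=A(x),\qquad A(x)\cdot x=0\qquad\text{and}\qquad A(0)=0.\]
Its \emph{discriminant} is the element $\delta(A)$ of $R$ for which the adjugate of $A$ is $\delta(A)\cdot xx^T$ (see Lemma \ref{disc lemma}).
\end{definition}

\begin{theorem}\label{main A}
For a non-zero symmetric element $\Delta$ of $\La$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\Delta$ is stably realisable.
\item[(ii)] $g\bar g\Delta$ is realisable for some $g\in\La$ with $g(1)\neq 0$.
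\item[(iii)] $\Delta\in R^\times\cdot\delta(A)$ for some admissible matrix $A$.
\end{itemize}
\end{theorem}

The factors $g\bar g$ in (ii) are of the kind introduced by Fox and Milnor \cite{foxmilnor} in the study of concordance. In (iii) one can clear denominators, and so take the entries of $A$ in $\ZZ[x_1,\dots,x_b]$.

\subsubsection{Divisor classes and singularities}
For non-zero $\Delta$ we write $Z(\Delta)$ for the subscheme of $(\CC^\times)^b$ that it defines. We write $Y(\Delta)$ for the subscheme of $\PP^{b-1}_\CC$ defined by the leading form of $\Delta$, that is, the first non-zero homogeneous term of its Taylor series at $1$.

\begin{theorem}\label{main B}
Assume that $b\ge 4$ and that $\Delta$ is stably realisable.
\begin{itemize}
\item[(i)] $Z(\Delta)$ contains $1$, and its local ring at $1$ is not a unique factorisation domain.
\item[(ii)] The singular locus of $Z(\Delta)$ has dimension at least $b-4$ at $1$.
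\item[(iii)] The singular locus of $Y(\Delta)$ has dimension at least $b-4$. In particular, it is not empty.
\end{itemize}
For every $b\ge 4$ there is a realisable polynomial for which both dimensions are equal to $b-4$.
\end{theorem}

For example, if $b\ge 4$, then there is no $m\ge 1$ for which $\sum_{i=1}^b(t_i+t_i^{-1}-2)^m$ is realisable, because its leading form defines a Fermat hypersurface.

\subsubsection{Congruence conditions}
Seifert's criterion, and the criterion for $b=1$, involve only symmetry and the value at $1$. One might hope for a criterion in general that involves finitely many derivatives at $1$. The next result excludes this. In it $I$ denotes the augmentation ideal of $\La$.

\begin{theorem}\label{main C}
Assume that $b\ge 4$. Fix a symmetric element $\Delta_0$ of $\La$ and natural numbers $N$ and $q$. Let $P_d$ be the set of symmetric elements of $\Delta_0+qI^N$ in which each exponent of each variable lies in $[-d,d]$. Then, for all large $d$, the stably realisable polynomials are not Zariski dense in $P_d$. In particular, $\Delta_0+qI^N$ contains non-zero symmetric polynomials that are not realisable.
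\end{theorem}

\subsubsection{Methods and limitations}
To prove Theorem \ref{main A} we start from a manifold whose cup product is the linear term of $A$. We show that the remaining terms of $A$ factor through the Koszul differential, and then produce them by surgery on a link with prescribed equivariant linking matrix.

Prescribing such matrices by crossing changes is Levine's method \cite{levine}. The role of the cup product as the obstruction to surgeries of this kind was identified by Cochran, Gerges and Orr \cite{cgo}. An extra difficulty in our setting is that the linking matrices can have poles at $1$, so that one cannot control the Betti number by specialising them. We overcome this by lifting the Blanchfield pairing from a pairing modulo $R$ to a pairing modulo $\fm$ (Lemma \ref{link lemma}).

Theorem \ref{main B} uses the classical principle that a determinantal equation gives a sheaf on a hypersurface (see Beauville \cite{beauville}). The proof of Theorem \ref{main C} uses the idea, due to Parameswaran and Srinivas \cite{parsri}, that a general perturbation of high order makes a singularity factorial.

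We do not solve the realisation problem in its exact form. Theorem \ref{main A} does not say which factors $f$ can occur for a given $\Delta$, and our construction does not control the torsion of $H_1(M;\ZZ)$. Nor do we give an algorithm that decides condition (iii).

\subsection{General notation}
We write $F$ for the field of fractions of $\La$. For $f,g\in F$ we write $f\doteq g$ if $f\in\pm Hg$, and $f\sim g$ if $f\in R^\times g$. For a matrix $B$ over $F$ we set $B^*:=\bar B^T$, and call $B$ hermitian if $B^*=B$. For a square matrix $B$ we write $B^{(i)}$ for the result of deleting its $i$-th row and column. The standard basis vectors are denoted by $e_i$.

The order of a finitely generated torsion module over a noetherian unique factorisation domain is an element whose valuation at each prime of height one is the length of the localised module. The order of a non-torsion module is $0$.

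An \emph{$H$-manifold} is a closed connected oriented three-manifold $M$ with an identification $H_1(M;\ZZ)/{\rm torsion}=H$. We write $\widehat M$ for its covering with group $H$, and use $\widehat M$ to define homology with coefficients in $\La$, $R$ and $F$. We write $\mu_M$ for the alternating trilinear form on $H^1(M;\ZZ)=\ZZ^b$ given by the cup product.

\section*{\large Part I: The realisation theorem}

\section{Admissible matrices}

\subsection{Discriminants}
The first lemma is stated in the generality needed in \S\ref{div section}.

\begin{lemma}\label{disc lemma}
Let $O$ be a noetherian unique factorisation domain and $u\in O^g$ a vector whose entries have no common prime factor. Let $A\in\Mat_g(O)$ satisfy $Au=0$ and $u^TA=0$, and set
\[ \cM(A):=\ker(u^T\colon O^g\to O)/\im(A).\]
\begin{itemize}
\item[(i)] There is a unique element $\delta(A)$ of $O$ with $\adj(A)=\delta(A)uu^T$. In particular, $\det A^{(i)}=\delta(A)u_i^2$ for every $i$.
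\item[(ii)] After inverting $u_i$, the module $\cM(A)$ is isomorphic to the cokernel of $A^{(i)}$.
\item[(iii)] The order of $\cM(A)$ is $\delta(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $A$ has rank less than $g-1$, then $\adj(A)=0$. Otherwise the columns of $\adj(A)$ are proportional to $u$ and its rows to $u^T$. Hence $\adj(A)=\delta uu^T$ with $\delta$ in the field of fractions, and $\delta\in O$ because each $\delta u_i^2$ is in $O$. This proves (i).

If $u_i$ is invertible, then deleting the $i$-th coordinate identifies $\ker(u^T)$ with a free module of rank $g-1$, and the $i$-th column of $A$ is a combination of the others. This proves (ii). Claim (iii) follows because each prime of height one omits some $u_i$.
\end{proof}

An admissible matrix $A$ satisfies $x^TA=0$, and so the lemma applies with $u=x$. Since $\bar A=A^T$, the element $\delta(A)$ is symmetric. The linear term $A_1(x)$ of $A$ is skew-symmetric and satisfies $A_1(x)x=0$. We can therefore regard it as an alternating trilinear form on $\QQ^b$.

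\subsection{Matrices with the same linear term}
We write $\kappa$ for the $b\times\binom b2$ matrix of the Koszul differential
\[ e_i\wedge e_j\mapsto x_ie_j-x_je_i.\]
Thus $x^T\kappa=0$ and $\kappa^*=-\kappa^T$.

\begin{lemma}\label{koszul lemma}
Let $D$ be a $b\times b$ matrix with entries in $\fm^2$ such that $Dx=0$ and $x^TD=0$. Then $D=\kappa C\kappa^T$ for some matrix $C$ over $R$.
\end{lemma}

\begin{proof}
After clearing denominators we can assume that the entries of $D$ are homogeneous polynomials of degree $k\ge2$. The hypotheses are preserved by transposition, and so we can also assume that $D$ is symmetric or skew-symmetric.

Let $U$ be the space of linear forms over $\QQ$. By Pieri's rule, the symmetric matrices of degree $k$, the skew-symmetric matrices of degree $k$ and the vectors of degree $k+1$ form the $\GL(U)$-modules
\begin{align*}
S^kU\otimes S^2U&=S_{(k+2)}U\oplus S_{(k+1,1)}U\oplus S_{(k,2)}U,\\
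S^kU\otimes {\textstyle\bigwedge^2}U&=S_{(k+1,1)}U\oplus S_{(k,1,1)}U,\\
S^{k+1}U\otimes U&=S_{(k+2)}U\oplus S_{(k+1,1)}U.
\end{align*}
Here each summand is irreducible, except that $S_{(k,1,1)}U=0$ if $b=2$.

The map $D\mapsto Dx$ is equivariant, and is non-zero on skew-symmetric matrices. In terms of matrix units $E_{ij}$, it sends the symmetric matrices
\[ x_1^kE_{11}\quad\text{and}\quad x_1^k(E_{12}+E_{21})-x_1^{k-1}x_2E_{11}\]
to $x_1^{k+1}e_1$ and $x_1^{k+1}e_2$, whose translates span $S^{k+1}U\otimes U$. Its kernels on the first two modules are therefore $S_{(k,2)}U$ and $S_{(k,1,1)}U$.

The matrices $\kappa C\kappa^T$ with $C$ homogeneous of degree $k-2$ form a submodule. Set $w:=\kappa(e_1\wedge e_2)$ and, if $b\ge3$, $w':=\kappa(e_1\wedge e_3)$. This submodule contains $x_1^{k-2}ww^T$ and, if $b\ge3$, also $x_1^{k-2}(ww'^T-w'w^T)$. These are non-zero elements of the two kernels, and so the submodule contains both kernels.
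\end{proof}

Let $A_0$ be admissible with $\delta(A_0)\neq0$. Over $F$ its kernel is $Fx$ and its image is $\ker(x^T)$. For $w,w'\in\ker(x^T)$ we can thus define
\begin{equation}\label{inverse form}
\langle w,w'\rangle_{A_0}:=w'^*z\in F,\qquad\text{where } z\in F^b \text{ satisfies } A_0z=w.
\end{equation}
This is independent of $z$ since $w'^*x=0$, and is a hermitian form.

\begin{proposition}\label{det prop}
Let $A$ and $A_0$ be admissible matrices with the same linear term, and assume that $\delta(A_0)\neq0$. Then there are vectors $w_1,\dots,w_r$ in $R^b$ with $x^Tw_i=0$, and a hermitian matrix $B$ in $\GL_r(R)$, such that
\[ \delta(A)\sim\delta(A_0)\cdot\det(B+G),\qquad\text{where } G_{ij}:=\langle w_j,w_i\rangle_{A_0}.\]
\end{proposition}

\begin{proof}
By Lemma \ref{koszul lemma} we have $A-A_0=\kappa C\kappa^*$ for some $C$. On replacing $C$ by $(C+C^*)/2$ we can assume that $C$ is hermitian. Choose a non-zero integer $n$ for which $C+n$ is invertible over $R$, and set
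\[ W:=\begin{pmatrix}\kappa&\kappa\end{pmatrix},\qquad B:=\begin{pmatrix}C+n&0\\0&-n\end{pmatrix}^{-1}.\]
Then $A=A_0+WB^{-1}W^*$. Let $w_1,\dots,w_r$ be the columns of $W$, and let $W_1$ be $W$ with its first row deleted.

In (\ref{inverse form}) one can choose $z$ with first coordinate zero. Hence $G=W_1^*(A_0^{(1)})^{-1}W_1$, and so
\[ \det A^{(1)}=\det\bigl(A_0^{(1)}+W_1B^{-1}W_1^*\bigr)=\det A_0^{(1)}\cdot\det(1+B^{-1}G).\]
The claim follows on dividing by $x_1^2$.
\end{proof}

\section{Minimal complexes and linking numbers}

\subsection{The matrix of a manifold}
A bounded complex of finitely generated free $R$-modules is minimal if its differentials vanish modulo $\fm$. Every bounded complex of such modules is the direct sum of a minimal complex and a contractible one, and a homotopy equivalence between minimal complexes is an isomorphism. An admissible matrix $A$ defines a minimal complex
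\[ E(A):\qquad R\xrightarrow{\ x\ }R^b\xrightarrow{\ A\ }R^b\xrightarrow{\ x^T\ }R\]
in homological degrees $3,2,1,0$.

\begin{proposition}\label{model prop}
For each $H$-manifold $M$ there is an admissible matrix $A$, and a homotopy equivalence between $C_*(\widehat M)\otimes_\La R$ and $E(A)$, with the following properties.
\begin{itemize}
\item[(i)] The Poincar\'e dual of the class of a cycle $w\in E(A)_1$ is represented by the cocycle $z\mapsto w^*z$ on $E(A)_2$.
\item[(ii)] The linear term of $A$ is $c\mu_M$ for some $c\in\QQ^\times$.
\item[(iii)] $\Delta_M\sim\delta(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(E,\partial)$ be a minimal complex that is homotopy equivalent to $C_*(\widehat M)\otimes_\La R$. Then $E_i/\fm E_i=H_i(M;\QQ)$, and so the terms of $E$ have ranks $1,b,b,1$. Since $H_0(E)=R/\fm$, we can choose bases in which $\partial_1=x^T$.

We use Poincar\'e duality in its chain level form \cite[\S2]{ranicki}. Let $E^\dagger$ be the complex whose term in degree $i$ is the conjugate dual of $E_{3-i}$ and whose differentials are the $\partial_j^*$. Cap product with the fundamental class, with suitable signs in each degree, gives a homotopy equivalence $\varphi\colon E^\dagger\to E$. Moreover, $\varphi$ is homotopic to its adjoint $\varphi^\dagger$, where $(\varphi^\dagger)_i=\varphi_{3-i}^*$.

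As $2\in R^\times$, we can replace $\varphi$ by $(\varphi+\varphi^\dagger)/2$, and so assume that $\varphi_1=\varphi_2^*$. By minimality $\varphi$ is an isomorphism. We use $\varphi_2$ to change the basis of $E_2$, so that $\partial_2$ is replaced by
\[ A:=\partial_2\varphi_2=\varphi_1\partial_2^*=\varphi_2^*\partial_2^*=A^*.\]
This matrix is admissible. Since $\partial_3\varphi_3=\varphi_2\partial_1^*$, a suitable basis of $E_3$ now identifies $E$ with $E(A)$.

Claim (i) expresses the equality $\varphi_1=\varphi_2^*$, any overall sign being absorbed in $\varphi$. For (ii) we recall that $\partial_1$ identifies $H_1(M;\QQ)$ with $\fm/\fm^2$, and that the map
\[ H_2(M;\QQ)\to H_1(M;\QQ)\otimes\fm/\fm^2\]
induced by $\partial_2$ is then dual, up to a non-zero scalar, to the cup product (see, for example, \cite{papsuc}). Claim (ii) follows because $\varphi_2$ reduces modulo $\fm$ to Poincar\'e duality over $\QQ$. Finally, $H_1(M;R)=\cM(A)$, and so (iii) follows from Lemma \ref{disc lemma}(iii).
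\end{proof}

\subsection{Equivariant linking numbers}\label{link section}
Let $M$ be an $H$-manifold with $\Delta_M\ne0$. By duality, $H_i(M;F)$ then vanishes for all $i$.

An \emph{$H$-knot} is an oriented knot $J$ in $M$ whose class in $H$ is trivial, together with a lift $\widehat J$ to $\widehat M$. It has a class $[J]$ in $H_1(M;\La)$, and every class arises in this way. Given disjoint $H$-knots $J$ and $J'$, choose $a\in\La\setminus\{0\}$ and a chain $c$ in $\widehat M$ with $\partial c=a\widehat J$, and set
\[ \lk_H(J,J'):=a^{-1}\sum_{h\in H}(c\cdot h\widehat{J'})\,h\in F.\]
This is independent of $a$ and $c$, and $\lk_H(J',J)$ is its conjugate. Its class in $F/\La$ is a sesquilinear function of $[J]$ and $[J']$, namely the Blanchfield pairing \cite{blanchfield}. Since $J$ and $J'$ are rationally null-homologous in $M$, they also have an ordinary linking number $\lk(J,J')\in\QQ$.

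\begin{lemma}\label{link lemma}
Let $A$ be as in Proposition \ref{model prop}. If $w$ and $w'$ are cycles in $E(A)_1$ that represent the images of $[J]$ and $[J']$ in $H_1(M;R)$, then
\[ \lk_H(J,J')-\langle w,w'\rangle_A-\lk(J,J')\in\fm.\]
\end{lemma}

\begin{proof}
Let $E$ be any minimal complex with a homotopy equivalence to $C_*(\widehat M)\otimes_\La R$. It is isomorphic to $E(A)$. Since $x_1,\dots,x_b$ is a regular sequence, all cycles in $E_1$ and all cocycles on $E_2$ therefore vanish modulo $\fm$.

Given a cycle $v\in E_1$ and a cocycle $\psi\colon E_2\to R$, choose $z\in E_2\otimes_RF$ with $\partial z=v$. The element $\psi(z)$ of $F$ is independent of $z$. Adding $\partial z_0$ to $v$, with $z_0\in E_2$, changes it by $\psi(z_0)\in\fm$. Adding $\eta\circ\partial$ to $\psi$, with $\eta\in\Hom_R(E_1,R)$, changes it by $\eta(v)\in\fm$. We thus obtain a pairing
\begin{equation}\label{fine pairing}
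H_1(M;R)\times H^2(M;R)\to F/\fm,
\end{equation}
and this is independent of $E$ because homotopy equivalences of minimal complexes are isomorphisms. By Proposition \ref{model prop}(i), its value on $[J]$ and the Poincar\'e dual of $[J']$ is $\langle w,w'\rangle_A$.

To compute this value geometrically, triangulate $M$ so that $J$ is a subcomplex and $J'$ is transverse to the triangulation. Let $C$ be the simplicial chain complex with coefficients in $R$. Equivariant intersection with $\widehat{J'}$ is a cocycle $\psi\colon C_2\to R$ that represents the Poincar\'e dual of $[J']$.

Write $C=E\oplus D$ with $E$ minimal and $D$ contractible. Then $\widehat J=v+\partial d$ for a cycle $v\in E_1$ and some $d\in D_2$. With $z$ as above, we have
\[ \lk_H(J,J')=\psi(z)+\psi(d).\]
The first term represents the required value of (\ref{fine pairing}). Since $v$ vanishes modulo $\fm$, the reduction of $d$ is a rational chain in $M$ with boundary $J$. The second term is therefore congruent to $\lk(J,J')$ modulo $\fm$.
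\end{proof}

\section{Surgery}

\subsection{Linking matrices}
Let $M$ be an $H$-manifold with $\Delta_M\neq0$, and $L$ a framed link whose components $L_1,\dots,L_r$ are $H$-knots. We write $L_j^+$ for the parallel copy of $L_j$ given by the framing, with the parallel lift, and set
\[ \cL(L):=\bigl(\lk_H(L_j^+,L_i)\bigr)_{i,j},\qquad \ell(L):=\bigl(\lk(L_j^+,L_i)\bigr)_{i,j}.\]
We write $M_L$ for the result of surgery on $L$. The following lemma is a form of Levine's construction \cite{levine}.

\begin{lemma}\label{surgery lemma}\
\begin{itemize}
\item[(i)] Let $P\in\Mat_r(\La)$ be hermitian. Then there is a framed link $L'$ with $[L_i']=[L_i]$ for all $i$ and $\cL(L')=\cL(L)+P$.
\item[(ii)] If $\det\ell(L)\neq0$, then $M_L$ is an $H$-manifold and
\[ \Delta_{M_L}\doteq\Delta_M\cdot\det\cL(L).\]
\end{itemize}
\end{lemma}

\begin{proof}
Changes of framing add arbitrary integers to the diagonal entries of $\cL(L)$. Next fix $h\in H$ and indices $i,j$, with $h\neq1$ if $i=j$. Choose an arc from $L_j$ to $L_i$ that lifts to an arc from $\widehat{L_j}$ to $h\widehat{L_i}$, and push $L_j$ along it to form a clasp with $L_i$. The clasp can have either sign, and the classes of the components do not change.

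If $i\neq j$, this adds $\pm h$ to the $(i,j)$ entry and $\pm h^{-1}$ to the $(j,i)$ entry. If $i=j$, then with a suitable framing it adds $\pm(h+h^{-1})$ to the $(i,i)$ entry. Every hermitian matrix over $\La$ is a sum of these changes, and this proves (i).

For (ii), let $X$ be the exterior of $L$, and $m_i$ and $l_i$ the meridians and framing curves. All of these curves have trivial image in $H$, and so the surjection $\pi_1(X)\to H$ factors through $\pi_1(M_L)$.

The $m_i$ form a basis of the kernel of $H_1(X;\QQ)\to H_1(M;\QQ)$, and $\ell(L)$ expresses the $l_j$ in this basis. Hence $b_1(M_L)=b$, and $M_L$ is an $H$-manifold.

The modules $H_1(M;\La)$ and $H_1(M_L;\La)$ are the quotients of $H_1(X;\La)$ by the submodules generated by lifts of the $m_i$ and of the $l_i$ respectively. Since $M$ is acyclic over $F$, the $m_i$ form a basis of $H_1(X;F)$, and in this space $l_j=\sum_i\cL(L)_{ij}m_i$. If $\det\cL(L)=0$, then $H_1(M_L;\La)$ is not torsion. Otherwise, at each prime of $\La$ of height one, the lengths of the two quotients differ by the valuation of $\det\cL(L)$. This gives the stated formula.
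\end{proof}

\subsection{A starting manifold}

\begin{lemma}\label{start lemma}
For every alternating trilinear form $\mu$ on $\ZZ^b$ there is an $H$-manifold $M$ with $\mu_M=\mu$ and $\Delta_M\neq0$.
\end{lemma}

\begin{proof}
Sullivan \cite{sullivan} showed that there is an $H$-manifold $M$ with $\mu_M=\mu$. Choose one for which the dimension of $H_1(M;F)$ is minimal, and suppose that this dimension is positive.

There is then an $H$-knot $J$ with non-zero class in $H_1(M;F)$. After multiplying this class by an integer, we can assume that $J$ is null-homologous in $M$. Let $X$ be its exterior and $M'$ the result of $+1$-surgery on $J$. Both ends of the trace of this surgery have the same first homology as the trace itself. Hence $M'$ is an $H$-manifold with $\mu_{M'}=\mu$.

By Poincar\'e duality, the map $H_2(M;F)\to H_2(M,X;F)=F$ given by intersection with $J$ is surjective. The meridian of $J$ therefore vanishes in $H_1(X;F)$, and this space is equal to $H_1(M;F)$. It follows that $H_1(M';F)=H_1(M;F)/F[J]$, which contradicts minimality.
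\end{proof}

\subsection{The proof of Theorem \ref{main A}}
It is clear that (ii) implies (i), and Proposition \ref{model prop}(iii) shows that (i) implies (iii). We therefore assume that $\Delta\sim\delta(A)$ with $A$ admissible, and prove (ii).

\subsubsection{}
By Lemma \ref{start lemma} there is an $H$-manifold $M_0$ with $\Delta_{M_0}\neq0$ for which $\mu_{M_0}$ is the product of the linear term of $A$ and a non-zero integer. Let $A_0$ be a matrix for $M_0$ as in Proposition \ref{model prop}. After multiplying $A$ by an element of $\QQ^\times$, we can assume that $A$ and $A_0$ have the same linear term. We fix $w_1,\dots,w_r$, $B$ and $G$ as in Proposition \ref{det prop}.

Write $\mathcal S$ for the set of symmetric elements $s$ of $\La$ with $s(1)\neq0$, so that $R=\mathcal S^{-1}\La$. Choose $s\in\mathcal S$ such that the class of each $sw_i$ is the image of an element $\alpha_i$ of $H_1(M_0;\La)$. Choose also a framed link $L^0$ whose components have classes $\alpha_i$. By Lemma \ref{link lemma}, the matrix
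\[ \cL(L^0)-s^2(B+G)\]
has entries in $R$. We fix $s'\in\mathcal S$ whose product with this matrix has entries in $\La$, and set $\sigma:=ss'$.

Now let $L$ be a framed link whose components have classes $s'\alpha_i$. Since the Blanchfield pairing is sesquilinear,
\[ \cL(L)\equiv s'^2\cL(L^0)\equiv\sigma^2(B+G)\pmod{\Mat_r(\La)}.\]
All of these matrices are hermitian. By Lemma \ref{surgery lemma}(i) we can therefore choose $L$ so that
\[ \cL(L)=\sigma^2(B+G).\]

The class of $L_i$ in $H_1(M_0;R)$ is represented by $\sigma w_i$. Lemma \ref{link lemma} thus shows that $\ell(L)$ is the reduction of $\sigma^2B$ modulo $\fm$, and so is invertible. By Lemma \ref{surgery lemma}(ii), surgery on $L$ gives an $H$-manifold $M$ with
\[ \Delta_M\doteq\Delta_{M_0}\cdot\sigma^{2r}\det(B+G)\sim\delta(A_0)\det(B+G)\sim\delta(A)\sim\Delta.\]

\subsubsection{}
Take $\Delta_M$ to be symmetric. Then $\Delta_M/\Delta$ is a symmetric unit of $R$, and so has the form $g/g'$ with $g,g'\in\mathcal S$.

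Apply Lemma \ref{surgery lemma}(i) to a small unknot in $M$ with framing zero. This gives a framed $H$-knot $J$ with $[J]=0$ and $\cL(J)=gg'$. By Lemma \ref{link lemma} one has $\ell(J)=g(1)g'(1)\neq0$. Surgery on $J$ therefore gives an $H$-manifold with Alexander polynomial
\[ gg'\Delta_M=g^2\Delta=g\bar g\Delta,\]
as required. \qed

\section*{\large Part II: The geometry of Alexander hypersurfaces}

\section{Divisor classes}\label{div section}

\subsection{A module of depth two}

\begin{proposition}\label{depth prop}
Let $(O,\fn)$ be a regular local ring of dimension $n\ge4$. Let $u$ and $A$ be as in Lemma \ref{disc lemma}. Assume that the entries of $u$ generate $\fn$ and that $\delta:=\delta(A)$ is non-zero.
\begin{itemize}
\item[(i)] The ring $S:=O/\delta O$ is non-zero, and $\cM(A)$ is an $S$-module.
\item[(ii)] If $S$ is a normal domain, then $\cM(A)$ is reflexive of rank one and is not free.
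\end{itemize}
\end{proposition}

\begin{proof}
Set $\cM:=\cM(A)$, $K:=\ker(u^T)$ and $N:=O^g/Ou$. Since $\delta\neq0$, the kernel of $A$ is $Ou$. There are therefore exact sequences
\[ 0\to K\to O^g\to\fn\to0\qquad\text{and}\qquad 0\to N\xrightarrow{A}K\to\cM\to0.\]
The first shows that the local cohomology groups $H^0_\fn(K)$ and $H^1_\fn(K)$ vanish, and that $H^2_\fn(K)\cong O/\fn$. The module $N$ has projective dimension one, and hence depth $n-1\ge3$. The second sequence now shows that $H^0_\fn(\cM)=H^1_\fn(\cM)=0$ and $H^2_\fn(\cM)\neq0$. Thus $\cM$ is non-zero and has depth two.

At every prime other than $\fn$, Lemma \ref{disc lemma} presents $\cM$ by a square matrix whose determinant is $\delta$ times a unit. Hence $\delta\cM$ has finite length, and so is zero. This proves (i).

The same presentations show that $\cM$ is maximal Cohen--Macaulay at every non-maximal prime of $S$. It therefore satisfies Serre's condition $(S_2)$, and so is reflexive if $S$ is a normal domain. Its rank is then one because its order over $O$ is $\delta$. It is not free because $S$ has depth $n-1>2$.
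\end{proof}

\subsection{The proof of Theorem \ref{main B}}
By Theorem \ref{main A} we can fix an admissible matrix $A$ with $\Delta\sim\delta(A)$.

\subsubsection{}
Let $O$ be the localisation of $\CC[x_1,\dots,x_b]$ at the origin. A unique factorisation domain is normal, and its reflexive modules of rank one are free. Claim (i) thus follows from Proposition \ref{depth prop}.

Grothendieck proved that a noetherian local complete intersection ring is a unique factorisation domain if all of its localisations at primes of height at most three are so \cite[XI, Cor.~3.14]{sga2}. By (i), the local ring of $Z(\Delta)$ at $1$ therefore fails to be regular at some prime of height at most three. This ring has dimension $b-1$, and so (ii) follows.

\subsubsection{}
Suppose that (iii) is false. By Bertini's theorem, a general linear subspace $\PP^3$ of $\PP^{b-1}$ then meets $Y(\Delta)$ in a smooth surface $Y$. We restrict $x$ and $A$ to the corresponding four-dimensional subspace of $\CC^b$ and complete at the origin.

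This gives data $u$ and $A$ as in Proposition \ref{depth prop} over the ring $O:=\CC[[y_1,\dots,y_4]]$. The involution $\iota\colon y\mapsto-y$ sends $u$ to $-u$ and $A$ to $A^T$, and the leading form of $\delta:=\delta(A)$ defines $Y$. Set $S:=O/\delta O$.

Let $\widetilde S$ be the blow-up of the closed point of ${\rm Spec}(S)$. Its exceptional divisor is the smooth surface $Y$, and so $\widetilde S$ is regular. Hence $S$ is a three-dimensional hypersurface ring that is regular away from its closed point. In particular, it is a normal domain and $\Cl(S)=\Pic(\widetilde S)/\ZZ[Y]$.

The conormal bundle of $Y$ is $\cO_Y(1)$, and $H^1(Y,\cO_Y(j))=0$ for all $j$. By the theorem on formal functions, a trivialisation of a line bundle along $Y$ therefore extends to $\widetilde S$. Restriction thus gives an injection
\[ \Cl(S)\hookrightarrow\Pic(Y)/\ZZ[\cO_Y(1)].\]
The target is a subgroup of the cokernel of $H^2(\PP^3;\ZZ)\to H^2(Y;\ZZ)$, which is torsion-free by the Lefschetz hyperplane theorem. In addition, $\iota$ acts as the identity on $Y$. We conclude that $\Cl(S)$ is torsion-free and that $\iota$ acts trivially on it.

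On the punctured spectrum of $O$, the modules $N$ and $K$ in the proof of Proposition \ref{depth prop} are mutually dual vector bundles. On this scheme we therefore have isomorphisms
\[ \iota^*\cM(A)\cong\cM(A^T)\cong\Ext^1_O(\cM(A),O)\cong\Hom_S(\cM(A),S).\]
Hence $\iota$ sends the class of $\cM(A)$ in $\Cl(S)$ to its negative. This class must then be zero, which contradicts Proposition \ref{depth prop}(ii). This proves (iii).

\subsubsection{}\label{sharp section}
To show that the bounds are attained, consider
\[ A:=\kappa\Bigl(C_0+\sum_{k=1}^bx_kC_k\Bigr)\kappa^T,\]
where $C_0$ is a constant symmetric matrix and $C_1,\dots,C_b$ are constant skew-symmetric matrices. If these have integer entries, then $A$ is admissible.

We first allow complex entries. For each $x\neq0$, the matrix $A(x)$ defines a bilinear form on $\CC^b/\CC x$, and the linear map from $(C_0,\dots,C_b)$ to this form is surjective. Similarly, $\kappa(x)C_0\kappa(x)^T$ ranges over all symmetric forms on $\CC^b/\CC x$.

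The determinant hypersurface in the space of all forms is smooth outside a subset of codimension four. In the space of symmetric forms it is smooth outside a subset of codimension three. By generic smoothness, the following statements therefore hold for all $(C_0,\dots,C_b)$ in a dense Zariski open set.
\begin{itemize}
\item[$\bullet$] The singular locus of the hypersurface $\delta(A)=0$ in $\CC^b\setminus\{0\}$ has dimension at most $b-4$.
\item[$\bullet$] The form $\delta(\kappa C_0\kappa^T)$ is non-zero, and so is the leading form of $\delta(A)$. The singular locus of the hypersurface that it defines in $\PP^{b-1}$ has dimension at most $b-4$.
\end{itemize}
This open set contains an integral point. For such a point, $\delta(A)$ is a unit multiple of a symmetric element of $\La$. Theorem \ref{main A} now gives an $H$-manifold $M$ with $\Delta_M\sim\delta(A)$, and this completes the proof. \qed

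\begin{remark}
If $b=4$, then the leading form in \S\ref{sharp section} defines the singular surface of the quadratic line complex given by $C_0$. For general $C_0$ this is a Kummer quartic surface.
\end{remark}

\section{Congruence conditions}

\subsection{A Lefschetz theorem}
We use the following result of Ravindra and Srinivas \cite[Th.~1]{ravsri}.

\begin{theorem}\label{RS thm}
Let $X$ be a normal projective variety over $\CC$ of dimension at least four, and $V$ a base point free linear system of sections of an ample line bundle on $X$. Then restriction $\Cl(X)\to\Cl(D)$ is an isomorphism for all divisors $D$ in a dense Zariski open subset of $|V|$.
\end{theorem}

\subsection{The proof of Theorem \ref{main C}}
If $\Delta_0(1)\neq0$, then Theorem \ref{main B}(i) shows that no element of $P_d$ is stably realisable. We therefore assume that $\Delta_0(1)=0$, and take $d>N$ large enough that $\Delta_0\in P_d$.

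Let $V_0$ be the space of symmetric complex Laurent polynomials with exponents in $[-d,d]$ that vanish to order at least $N$ at $1$. Set $V:=V_0+\CC\Delta_0$. The set $P_d$ is Zariski dense in $\Delta_0+V_0$, and the cone over this affine space is dense in $V$. By Theorem \ref{main B}(i), it is thus enough to prove that, for a general member of $|V|$, the local ring at $1$ of the corresponding hypersurface is a unique factorisation domain.

We regard $V$ as a space of sections of $\cO(2d,\dots,2d)$ on $T:=(\PP^1)^b$. The function $s_i:=t_i+t_i^{-1}-2$ defines a double covering $\PP^1\to\PP^1$ and vanishes only at $t_i=1$. For each $i$, the space $V$ contains $s_i^Np(s_1,\dots,s_b)$ for every polynomial $p$ of degree at most $d-N$ in $s_i$ and at most $d$ in each other variable. On the open set $t_i\neq1$ of $T$, the system $V$ therefore has no base points and defines a quasi-finite map. In particular, $1$ is the only base point of $V$.

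Let $X$ be the normalisation of the closure in $T\times\PP(V^*)$ of the graph of this map, and $\pi\colon X\to T$ the projection. The morphism $X\to\PP(V^*)$ is quasi-finite both on $\pi^{-1}(1)$ and on its complement, and so is finite. Hence $V$ defines an ample base point free system on $X$.

Let $D\subset X$ and $Z\subset T$ be the divisors of a general element of $V$. Then $\pi$ identifies $D\setminus\pi^{-1}(1)$ with $Z\setminus\{1\}$, which is smooth by Bertini's theorem. The hypersurface $Z$ is therefore normal. By Theorem \ref{RS thm}, the group $\Cl(Z)=\Cl(Z\setminus\{1\})$ is generated by the image of
\[ \Cl(X\setminus\pi^{-1}(1))=\Pic(T).\]
Every line bundle on $T$ is trivial near $1$. The local ring of $Z$ at $1$ is thus a normal domain with trivial class group, and so is a unique factorisation domain. \qed

\begin{remark}
Let $b=4$, and let $\Delta_0$ be the realisable polynomial constructed in \S\ref{sharp section}. Its singularity at $1$ is isolated, and so is determined by a finite jet. Theorem \ref{main C} then gives a polynomial that is not stably realisable, although its hypersurface is analytically isomorphic at $1$ to that of $\Delta_0$. The obstruction in Theorem \ref{main B}(i) is thus not detected by the completed local ring.
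\end{remark}

\section{Small Betti numbers}

We finish by making Theorem \ref{main A} more explicit for $b\le4$. A symmetric element $\Delta$ of $\La$ is an even function of $x$. If $\Delta(1)=0$, then we write $Q_\Delta$ for its quadratic term.

\begin{corollary}
Let $\Delta$ be a non-zero symmetric element of $\La$ with $\Delta(1)=0$.
\begin{itemize}
\item[(i)] If $b=2$, then $\Delta$ is stably realisable.
\item[(ii)] If $b=3$, then $\Delta$ is stably realisable if and only if $\Delta\sim x^T\adj(C)x$ for some hermitian $C\in\Mat_3(R)$. This holds if $Q_\Delta$ has rank three, and fails if $Q_\Delta$ has rank two.
\item[(iii)] If $b=4$ and $\Delta$ is stably realisable, then $Q_\Delta$ has rank at most three. If its rank is three, then in suitable formal coordinates over $\QQ$ one has
\[ \Delta=Q(y_1,y_2,y_3)+cw^4+(\text{higher powers of }w),\]
where $Q$ is a quadratic form and $c\det(Q)$ is a non-zero square in $\QQ$.
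\end{itemize}
\end{corollary}

\begin{proof}
If $b=2$, then $\Delta\kappa\kappa^T$ is admissible and has discriminant $\Delta$. This proves (i).

Let $b=3$. An admissible matrix with non-zero linear term has unit discriminant. By Lemma \ref{koszul lemma}, the other admissible matrices are those of the form $\kappa C\kappa^T$ with $C$ hermitian. In a suitable basis $\kappa$ is the matrix of the cross product with $x$, whose adjugate is $xx^T$. Hence $\delta(\kappa C\kappa^T)=x^T\adj(C)x$, and this gives the criterion in (ii).

The symmetric matrix $\adj(C(0))$ cannot have rank two. On the other hand, if $Q_\Delta$ has rank three, then $\Delta=x^TBx$ for a symmetric matrix $B\in\GL_3(R)$ whose entries are even functions of $x$. One can then take $C=B^{-1}$.

Let $b=4$ and $\Delta=\rho\,\delta(A)$, with $\rho\in R^\times$ and $A$ admissible. Write $A=\Sigma+P$ with $\Sigma^T=\Sigma$ and $P^T=-P$. Both summands annihilate $x$, and the entries of $\Sigma$ are even and so lie in $\fm^2$. By Lemma \ref{koszul lemma} we have $\Sigma=\kappa C\kappa^T$ with $C^T=C$. By exactness of the Koszul complex, $P$ is the matrix of the form $\det(x,v,-,-)$ for some $v\in R^4$.

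Write $v_4x-x_4v=(p,0)$ with $p\in R^3$. Up to sign, $P^{(4)}$ is the matrix of the cross product with $p$. Hence $\det A^{(4)}=p^T\Sigma^{(4)}p+\det\Sigma^{(4)}$, and dividing by $x_4^2$ gives
\[ \delta(A)=v^T\Sigma v+\delta(\Sigma)=C(x\wedge v,x\wedge v)+\delta(\Sigma),\qquad \delta(\Sigma)\in\fm^4.\]

If $v(0)=0$, then $Q_\Delta=0$. Otherwise we can make a linear change of coordinates so that $v(0)=ke_4$ with $k\neq0$. Set $y_i:=x_i-x_4v_i/v_4$ for $i\le3$ and $w:=x_4$. Let $Q_0$ be the ternary form whose matrix has entries $C(0)(e_i\wedge e_4,e_j\wedge e_4)$.

Then $C(x\wedge v,x\wedge v)$ lies in $(y_1,y_2,y_3)^2$ and has quadratic term $k^2Q_0(y)$. In particular, $Q_\Delta$ has rank at most three. The coefficient of $w^4$ in $\delta(\Sigma)$ is $\det(Q_0)$.

Assume that $\det(Q_0)\neq0$. The critical locus of $\Delta$ with respect to $y$ then satisfies $y=O(w^3)$. The splitting lemma thus gives the stated expression, with $Q=\rho(0)k^2Q_0$ and $c=\rho(0)\det(Q_0)$. Finally, $c\det(Q)=\rho(0)^4k^6\det(Q_0)^2$ is a non-zero square.
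\end{proof}

\end{document}
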